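\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{Separation ratios and iterated pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\big\lVert#1\big\rVert}
\newcommand{\maps}[1]{\mathop{\overset{#1}\longrightarrow}}
\newcommand{\om}{\omega}
\newcommand{\saa}{\Rightarrow}
\newcommand{\del}{\;\big|\;}
\newcommand{\ku}{\mathcal}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{probl}[thm]{Problem}

\begin{document}

\begin{abstract}
We give a short proof, by a finite recursion, of Rosendal's characterisation of coarse embeddability into a Banach space $E$ in terms of separation ratios. It requires only that $E\oplus E$ embed coarsely, rather than isomorphically, into $E$.
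\end{abstract}

\maketitle

\section{Introduction}
A coarse embedding has to keep nearby points within bounded distance of each other while driving distant points apart. For maps between Banach spaces, which we always take to be non-zero, C. Rosendal \cite{ratios} measures each of these two demands by a number.

\begin{defi}
The {\em compression} and {\em expansion coefficients} of an arbitrary map $X\maps\phi E$ are, respectively,
$$
\kappa(\phi)=\sup_{t<\infty}\;\inf_{\norm{x-y}\geqslant t}\Norm{\phi(x)-\phi(y)},
\qquad
\om(\phi)=\inf_{t>0}\;\sup_{\norm{x-y}\leqslant t}\Norm{\phi(x)-\phi(y)}.
$$
Its {\em separation ratio} is
$$
\ku R(\phi)=\frac{\kappa(\phi)}{\om(\phi)}.
$$
This is read as $0$ if $\kappa(\phi)=0$ or $\om(\phi)=\infty$, and as $\infty$ in the remaining cases with $\kappa(\phi)=\infty$ or $\om(\phi)=0$.
\end{defi}

The {\em coarse embeddings} are the maps with $\om(\phi)<\infty$ and $\kappa(\phi)=\infty$. Both they and the uniform embeddings have infinite separation ratio.

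Whether uniform embeddability between Banach spaces implies coarse embeddability is a well-known question. Positive answers were given by Rosendal \cite{equivariant} for targets of the form $\ell_p(E)$, by B. Braga \cite{Braga1} for minimal targets, and by Rosendal (Theorem 1.16 \cite{geomgroups}) for all targets that contain an isomorphic copy of their square. For this last class, the main result of \cite{ratios}, Theorem 3, states that maps of arbitrarily large separation ratio already suffice. The ratios have since been studied by A. Das \cite{das}, who found pairs of spaces for which their supremum is finite but as large as desired. We know of no proof of Rosendal's theorem other than the original one.

Our purpose is to give a simpler proof. An isomorphic embedding is a coarse embedding, so Rosendal's theorem is a special case of the following.

\begin{thm}\label{main}
Let $E$ be a Banach space for which there is a coarse embedding of $E\oplus E$ into $E$. For every Banach space $X$, the following are equivalent.
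\begin{enumerate}
\item[(a)] There is a coarse embedding of $X$ into $E$.
\item[(b)] $\sup\big\{\ku R(\phi)\del \phi\colon X\to E\big\}=\infty$.
\end{enumerate}
\end{thm}

The proof in \cite{ratios} first builds infinitely many copies of $E$ inside $E$, along with a subspace in which all of them are complemented. It then maps $X$ into each copy, shows that a weighted series of these maps converges, and estimates the sum by chaining from above and by the projections from below.

We use no subspaces, projections or series. Instead, we regard the embedding of $E\oplus E$ as a binary operation $*$ on $E$ with $0*0=0$ and put
$$
\psi=\phi_1*\big(\phi_2*(\phi_3*\cdots)\big).
$$
Two observations make this work. First, since continuity is not required, $\phi_n$ may simply be set to $0$ on the ball of radius $n$, which makes the expression finite at every point. Secondly, the property of sending distances $\leqslant 1$ to distances $\leqslant1$ survives any number of compositions, so no errors accumulate and no weights are needed.

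The choice of one suitably dilated map for each scale is taken from \cite{equivariant, ratios}. For Hilbert space targets, that strategy is already found in work of M. Dadarlat and E. Guentner \cite{dg}. The nested expression is the usual coding of finite sequences by a pairing function, and it is the nonlinear counterpart of Rosendal's repeated splitting of $E$ (see Example \ref{linear}). As for nonlinear hypotheses on $E$, the introduction of \cite{das} notes, as a consequence of \cite{equivariant}, that uniform embeddability into $E$ implies coarse embeddability whenever the infinite sum $\ell_p(E)$ coarsely embeds into $E$. By Theorem \ref{main}, two summands are enough.

The argument also covers the {\em exact} quantities $\ov\kappa(\phi)$ and $\ov{\ku R}(\phi)=\ov\kappa(\phi)/\om(\phi)$ of \cite{ratios}, obtained by replacing $\norm{x-y}\geqslant t$ with $\norm{x-y}=t$ in the definition of $\kappa(\phi)$.

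\begin{thm}\label{main2}
Let $E$ be as in Theorem \ref{main} and let $X$ be a Banach space with $\sup\big\{\ov{\ku R}(\phi)\del \phi\colon X\to E\big\}=\infty$. Then some map $X\maps\psi E$ satisfies $\om(\psi)<\infty$ and $\ov\kappa(\psi)=\infty$.
\end{thm}

For spaces containing their square isomorphically, this too is due to Rosendal. He points out in \cite{ratios} that his theorem on preservation of cotype follows by applying it to $\ell_2(E)$ and invoking Theorem 1.3 of Braga's paper \cite{Braga2}.

\section{Proofs}
Let us call a map $g$ between Banach spaces {\em tame} if
$$
\norm{x-y}\leqslant 1\;\saa\;\Norm{g(x)-g(y)}\leqslant 1.
$$

\begin{lemme}\label{cut}
Let $X\maps fE$ be a map between Banach spaces, let $\om(f)<\lambda<\infty$ and let $n\geqslant 1$. Then there is a tame map $X\maps gE$ that vanishes on the closed ball $nB_X$ and satisfies
$$
\kappa(g)\geqslant \frac{\kappa(f)}\lambda-2.
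$$
\end{lemme}

\begin{proof}
Since $\om(f)<\lambda$, for small enough $s>0$ the map $h(x)=\frac1\lambda\big(f(sx)-f(0)\big)$ sends distances $\leqslant n+1$ to distances $\leqslant 1$. Thus $h$ is tame and $\norm{h(x)}\leqslant 1$ on $(n+1)B_X$, while $\kappa(h)=\kappa(f)/\lambda$.

Let $g=0$ on $nB_X$ and $g=h$ elsewhere. This moves each value of $h$ by at most $1$, so $\kappa(g)\geqslant\kappa(h)-2$. To check that $g$ is tame, let $\norm{x-y}\leqslant 1$. If neither point is in $nB_X$, then $g$ agrees with $h$ at both. If, say, $x\in nB_X$, then $y\in (n+1)B_X$ and $\norm{g(x)-g(y)}=\norm{g(y)}\leqslant 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A coarse embedding has infinite separation ratio, so (a) implies (b). Assume (b) and give $E\oplus E$ the maximum norm. Applying Lemma \ref{cut} to a coarse embedding of $E\oplus E$ into $E$, we obtain a tame coarse embedding $(u,v)\mapsto u*v$ with $0*0=0$. For $t\geqslant 0$, let
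$$
\rho(t)=\inf\big\{\norm{u*v-u'*v'}\del \norm{u-u'}\geqslant t\text{ or }\norm{v-v'}\geqslant t\big\}.
$$
Then $\rho$ is non-decreasing and tends to infinity, and hence so does its $n$-fold iterate $\rho^n$. For each $n\geqslant 1$, pick $r_n>0$ with $\rho^n(r_n)\geqslant n$.

By (b), there is a map $X\maps fE$ with $\om(f)<\kappa(f)/(r_n+2)$. Lemma \ref{cut}, with any $\lambda$ strictly between these two numbers, gives a tame map $X\maps{\phi_n}E$ that vanishes on $nB_X$ and has $\kappa(\phi_n)>r_n$.

For $x\in X$, put $\psi_n(x)=0$ when $n\geqslant\norm x$, and define $\psi_n(x)$ for the finitely many other $n\geqslant 1$ by the downward recursion
\begin{equation}\label{rec}
\psi_n(x)=\phi_n(x)*\psi_{n+1}(x).
\end{equation}
For $n\geqslant \norm x$ this identity reads $0=0*0$, so it holds for all $n$ and $x$. We claim that $\psi=\psi_1$ is a coarse embedding.

Suppose that $\norm{x-y}\leqslant 1$. The inequality $\norm{\psi_n(x)-\psi_n(y)}\leqslant 1$ is trivial for large $n$, and it passes from $n+1$ to $n$ by (\ref{rec}), because $\phi_n$ and $*$ are tame. So it holds for $n=1$, and $\om(\psi)\leqslant 1$.

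For arbitrary $x,y\in X$, repeated use of (\ref{rec}) and the definition of $\rho$ gives
\begin{equation}\label{low}
\Norm{\psi(x)-\psi(y)}
\geqslant\rho^{n-1}\big(\norm{\psi_n(x)-\psi_n(y)}\big)
\geqslant\rho^{n}\big(\norm{\phi_n(x)-\phi_n(y)}\big).
\end{equation}
As $\kappa(\phi_n)>r_n$, the last term is at least $\rho^n(r_n)\geqslant n$ once $\norm{x-y}$ is large enough. This holds for every $n$, so $\kappa(\psi)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The maps in the proof of Lemma \ref{cut} also satisfy
$$
\ov\kappa(g)\geqslant\ov\kappa(h)-2=\ov\kappa(f)/\lambda-2.
$$
We may therefore run the same construction with $\ov\kappa(\phi_n)>r_n$ in place of $\kappa(\phi_n)>r_n$. Again $\om(\psi)\leqslant 1$, and (\ref{low}) gives $\ov\kappa(\psi)\geqslant\rho^n(r_n)\geqslant n$ for every $n$.
\end{proof}

\section{Examples}
We first describe what the construction becomes under Rosendal's hypothesis.

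\begin{exa}\label{linear}
An isomorphic embedding $(u,v)\mapsto Au+Bv$ of $E\oplus E$ into $E$, scaled to have norm $1$, is tame and may itself serve as $*$. Then $\rho(t)\geqslant ct$ for some $c>0$, we may take $r_n=nc^{-n}$, and (\ref{rec}) unwinds to the finite sum
$$
\psi(x)=\sum_{1\leqslant n<\norm x}B^{n-1}A\,\phi_n(x).
$$
The ranges of the operators $B^{n-1}A$ correspond to the copies of $E$ constructed in \cite{ratios}, and inequality (\ref{low}) takes the place of the projections onto them.
\end{exa}

The next example shows that the hypothesis of Theorem \ref{main} is strictly weaker than the linear one.

\begin{exa}
Let $E=c_0\oplus J$, where $J$ is the James space, which is separable and has codimension $1$ in its bidual. By a theorem of I. Aharoni \cite{aharoni}, every separable metric space has a bi-Lipschitz embedding into $c_0$. So $E\oplus E$ coarsely embeds into $E$.

Suppose that $E\oplus E$ also embeds isomorphically into $E$. By restriction, we get an isomorphic embedding $(S,T)\colon J\oplus J\to c_0\oplus J$. A closed subspace $Y\subseteq J\oplus J$ of finite codimension has $\dim Y^{**}/Y=2$, whereas this dimension is at most $1$ for closed subspaces of $J$. Hence $T$ is bounded below on no such $Y$. An operator with this property has restrictions of arbitrarily small norm to infinite-dimensional closed subspaces (Proposition 2.c.4 \cite{lt}), so $S$ is bounded below on one of these. Every infinite-dimensional closed subspace of $c_0$ contains a copy of $c_0$, and thus $c_0$ embeds isomorphically into $J\oplus J$. This is impossible, since the bidual of $J\oplus J$ is separable.

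This example separates only the hypotheses. As $E$ and $c_0$ coarsely embed into each other, the conclusion of Theorem \ref{main} for this $E$ could also be deduced from the case of $c_0$.
\end{exa}

We do not know whether the assumption on $E$ can be dropped altogether. Rosendal \cite{equivariant} showed that, for arbitrary $E$, a bounded uniformly continuous map $X\maps\phi E$ with $\kappa(\phi)>0$ yields a coarse embedding of $X$ into $E\oplus E$. This suggests an intermediate question, a positive answer to which would contain Theorem \ref{main}.

\begin{probl}
Let $X$ and $E$ be arbitrary Banach spaces for which the separation ratios of maps from $X$ to $E$ have infinite supremum. Must $X$ coarsely embed into $E\oplus E$?
\end{probl}

\end{document}
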